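\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\newcommand{\ulim}{\lim\nolimits_\omega}

\begin{document}

\title{Lorentzian Gromov-Hausdorff limits as distance quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short proofs of the main results of Minguzzi and Suhr on bounded Lorentzian metric spaces: vanishing Gromov-Hausdorff distance forces isometry, the (pre)length property and the sectional curvature bounds pass to GH limits, and uniformly totally bounded families are compact. All four come from one description of the limit. It is the distance quotient of the Cartesian product of the spaces in the sequence, with distances computed along an ultrafilter. The proofs start from the definitions and need neither diagonal subsequences nor extensions from dense subsets.
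\end{abstract}

\noindent Key Words: Lorentzian metric geometry, Gromov-Hausdorff convergence, length spaces, ultralimits

\tableofcontents

\section{Introduction}

This work concerns the Gromov-Hausdorff theory of bounded Lorentzian metric spaces, developed by Minguzzi and Suhr \cite{MS} after earlier work by Noldus \cite{noldus}. The theory rests on four statements: the GH distance is a metric on isometry classes, limits of (pre)length spaces are (pre)length spaces, curvature bounds are stable, and uniformly totally bounded families are compact \cite[Thms.\ 4.13, 5.18, 6.7, 7.8]{MS}. We prove all four at full strength, as Theorems \ref{metric}, \ref{length}, \ref{curv} and \ref{compact}.

The known proofs first build the desired isometry, curve or distance on a countable set by a diagonal procedure, and then work to extend it. In \cite{MS} the metric property needs, in addition, recurrence arguments showing that distance preserving self-maps are continuous and onto. The limit curve needs a Cauchy continuity argument. The limit space is a closure in $\ell^\infty\times\ell^\infty$, on which the distance must be shown to be well defined and continuous.

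M\"uller \cite{muller} independently obtained the metric property and a precompactness theorem in a closely related setting. He avoids self-maps by constructing a correspondence of zero distortion, again by a diagonal procedure followed by a closure and a density argument. Bykov, Minguzzi and Suhr \cite{BMS} proved the stability of (pre)length spaces in the unbounded case, and isolated a lemma that extends curves from a dense set of parameters, see also the survey \cite{survey}. Outside Lorentzian geometry, Chowdhury and M\'emoli \cite{CM} showed that two compact networks at zero distance are weight preserving images of a common set. Our proof of the metric property exhibits such a set directly.

We replace the countable sets with the whole product $\prod_n X_n$. A few lines show that it maps onto the GH limit, preserving distances (Proposition \ref{key}). Thus the limit is determined by the sequence, which is the metric property. Every point of the limit is represented by a sequence, so causal relations and distance identities pass to the limit at once. A sequence of curves gives a totally ordered set, and the limit curve is the inverse of a time function on that set. For compactness we read the same description as a definition of the limit. There is never anything to extend. The price is the use of a non-principal ultrafilter.

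Ultralimits are a standard tool in positive signature \cite{DW,BH}, where they are known to agree with compact GH limits \cite{AKP} and to yield compactness theorems, see e.g.\ \cite{PS}. The treatment of causal curves as compact totally ordered sets appears in Sorkin and Woolgar \cite{SW} and Martin \cite{martin}. From \cite{MS} we borrow the distinction metric, the distance quotient, the series \eqref{tau}, and the idea of copying this series to the approximating spaces. Our contribution is the shorter route obtained by combining these ideas. No result of the cited works is assumed, and we use only elementary topology and the basic properties of ultrafilters.

\subsection{Basic definitions}

All the Lorentzian notions are those of \cite{MS}.

\begin{definition}
A {\em bounded Lorentzian metric space} is a nonempty set $X$ with a function $d\colon X\times X\to[0,\infty)$ such that
\begin{itemize}
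\item[(i)] $d(x,z)\ge d(x,y)+d(y,z)$ whenever both summands are positive;
\item[(ii)] for some topology $T$ on $X$, the function $d$ is $T\times T$-continuous and all the sets $\{d\ge\epsilon\}$, $\epsilon>0$, are $T\times T$-compact;
\item[(iii)] if $d(x,\cdot)=d(y,\cdot)$ and $d(\cdot,x)=d(\cdot,y)$, then $x=y$.
\end{itemize}
\end{definition}

We call the topologies in (ii) {\em admissible}. Their intersection $\mathscr T$ is {\em the topology} of $X$. We write $x\ll y$ if $d(x,y)>0$, which by (i) implies $x\neq y$. By (ii), $\diam X:=\sup d$ is finite. An {\em isometry} is a bijection that preserves $d$.

At most one point $i^0$, the {\em spacelike boundary}, satisfies $d(i^0,\cdot)=d(\cdot,i^0)=0$. Let $X^0$ be $X$ with such a point adjoined, if it is missing. Declaring the new point isolated verifies (ii), so $X^0$ is again a bounded Lorentzian metric space.

Any set with a bounded two-point function $d$ carries the pseudometric
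\[
\gamma(x,y):=\sup_z\max\{|d(x,z)-d(y,z)|,\ |d(z,x)-d(z,y)|\}.
\]
Changing one argument at a time gives
\begin{equation}\label{lip}
|d(x,y)-d(x',y')|\le\gamma(x,x')+\gamma(y,y').
\end{equation}
Property (iii) says that $\gamma$ is a metric, the {\em distinction metric}. In general we can identify points at zero $\gamma$-distance. By \eqref{lip}, $d$ descends to this {\em distance quotient}, which satisfies (iii). Note that a surjection which preserves $d$ also preserves $\gamma$.

\subsection{Topology}

The next lemma is all we need about $\mathscr T$. Its covering argument is close to that of \cite[Prop.\ 1.9]{MS}.

\begin{lemma}\label{top}
The topology of a bounded Lorentzian metric space $X$ is induced by $\gamma$, and $d$ is continuous for it. If $i^0\in X$, then $X$ is compact.
\end{lemma}

\begin{proof}
Let $T$ be admissible, $x\in X$ and $\epsilon>0$. The union $K_\epsilon$ of the two projections of $\{d\ge\epsilon\}$ is $T$-compact. The $T\times T$-continuous function
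\[
h(y,z):=\max\{|d(x,z)-d(y,z)|,\ |d(z,x)-d(z,y)|\}
\]
vanishes for $y=x$. By the tube lemma, $h<\epsilon$ on $U\times K_\epsilon$ for some $T$-neighborhood $U$ of $x$. For $z\notin K_\epsilon$ the inequality $h(y,z)<\epsilon$ is automatic. Thus $\gamma(x,\cdot)\le\epsilon$ on $U$.

So the $\gamma$-topology is coarser than every admissible topology. In particular, $\{d\ge\epsilon\}$ and $K_\epsilon$ are compact for it. By \eqref{lip} it is itself admissible, hence equal to $\mathscr T$. Finally, if $i^0\in X$, then $\gamma(i^0,\cdot)\le\epsilon$ outside $K_\epsilon$. Every neighborhood of $i^0$ therefore contains the complement of a compact set, and $X$ is compact.
\end{proof}

\section{The Gromov-Hausdorff distance}

A {\em correspondence} is a subset $R\subset X\times Y$ that projects onto both factors. We set
\[
\dis R:=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,\qquad d_{GH}(X,Y):=\inf_R\dis R,
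\]
and write $X_n\to X$ if $d_{GH}(X_n,X)\to0$.

\subsection{The limit as a distance quotient}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. A property holds for {\em most} $n$ if it holds on a set belonging to $\omega$. Finitely many such properties hold simultaneously for most $n$, and among finitely many exhaustive alternatives one holds for most $n$. A sequence $a_n$ in a compact metric space has a unique limit $\ulim a_n$, each neighborhood of which contains $a_n$ for most $n$. This limit commutes with continuous maps, agrees with the ordinary limit when the latter exists, and is the limit of a subsequence.

Given bounded Lorentzian metric spaces $(X_n,d_n)$ with uniformly bounded diameters, define
\begin{equation}\label{prod}
P:=\prod_n X_n,\qquad d_\omega(\bm x,\bm y):=\ulim d_n(x_n,y_n),
\end{equation}
where $\bm x=(x_n)$ and $\bm y=(y_n)$.

\begin{proposition}\label{key}
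Let $X_n\to X$ be bounded Lorentzian metric spaces. Then the diameters are uniformly bounded, and there is a map $\pi\colon P\to X^0$, whose image contains $X$, such that
\begin{equation}\label{transfer}
d(\pi(\bm x),\pi(\bm y))=\ulim d_n(x_n,y_n).
\end{equation}
If $i^0\in X$, then $X$ is isometric to the distance quotient of $(P,d_\omega)$.
\end{proposition}

\begin{proof}
Take correspondences $R_n\subset X_n\times X$ with $\epsilon_n:=\dis R_n\to0$. Then $\diam X_n\le\diam X+\epsilon_n$. Choose maps $f_n\colon X_n\to X$ with graph in $R_n$. As $X^0$ is compact, we can set
\[
\pi(\bm x):=\ulim f_n(x_n).
\]
Equation \eqref{transfer} follows from $|d(f_n(x_n),f_n(y_n))-d_n(x_n,y_n)|\le\epsilon_n$ and the continuity of $d$.

Given $x\in X$, choose $x_n$ with $(x_n,x)\in R_n$. For each $z\in X$ there is $z_n$ with $(z_n,z)\in R_n$. Both $d(x,z)$ and $d(f_n(x_n),z)$ are within $\epsilon_n$ of $d_n(x_n,z_n)$, and likewise with the arguments reversed. Hence $\gamma(x,f_n(x_n))\le2\epsilon_n$ and $\pi(\bm x)=x$.

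If $i^0\in X$, then $\pi$ is a distance preserving surjection onto $X$, so it preserves $\gamma$. By (iii) it identifies exactly the points at zero $\gamma$-distance.
\end{proof}

We call $\bm x$ a {\em lift} of $\pi(\bm x)$. Since $d_\omega$ and $\pi$ are $\omega$-limits, it suffices to specify the entries $x_n$ for most $n$.

\subsection{The metric property}

\begin{theorem}\label{metric}
On bounded Lorentzian metric spaces $d_{GH}$ is non-negative, symmetric, and satisfies the triangle inequality. Suppose that both or neither of $X,Y$ contain $i^0$. Then $d_{GH}(X,Y)=0$ if and only if $X$ and $Y$ are isometric. Every isometry is a homeomorphism.
\end{theorem}

\begin{proof}
Distortion is non-negative, unchanged under transposition, and subadditive under composition of correspondences. This gives the first statement. The graph of an isometry has zero distortion. An isometry also preserves $\gamma$, so it is a homeomorphism by Lemma \ref{top}.

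Let $d_{GH}(X,Y)=0$, with both spaces containing $i^0$. The constant sequence $X_n=X$ converges to $X$ and to $Y$. By Proposition \ref{key}, both are isometric to the distance quotient of the same $(P,d_\omega)$.

If neither contains $i^0$, adding the pair $(i^0_X,i^0_Y)$ to a correspondence leaves its distortion unchanged. Thus $d_{GH}(X^0,Y^0)=0$. The resulting isometry sends $i^0_X$ to $i^0_Y$, so it restricts to an isometry $X\to Y$.
\end{proof}

\section{Causal chains \& Lorentzian length spaces}

\subsection{Chains}

The {\em causal relation} is defined by
\[
x\le y\quad\Longleftrightarrow\quad d(p,x)\le d(p,y)\ \text{ and }\ d(x,p)\ge d(y,p)\quad\text{for all }p\in X.
\]
It is closed because $d$ is continuous. We write $x<y$ if $x\le y$ and $x\ne y$. A {\em chain} is a subset in which any two points are comparable under $\le$. A continuous curve $\sigma\colon[a,b]\to X$ is {\em isocausal} if $\sigma(s)<\sigma(t)$ for $s<t$.

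Suppose that $i^0\in X$. By Lemma \ref{top} there is a dense sequence $(s^k)_{k\ge1}$ in $X$. The series
\begin{equation}\label{tau}
\tau(z):=\sum_{k\ge1}2^{-k}\,[d(s^k,z)-d(z,s^k)]
\end{equation}
converges uniformly, so $\tau$ is continuous. The first part of the next lemma is from \cite[Thm.\ 5.7]{MS}. The automatic continuity in the second part is derived in \cite{survey} from the extension lemma of \cite{BMS}. We obtain it directly from compactness.

\begin{lemma}\label{chain}
If $p<q$, then $\tau(p)<\tau(q)$. If $C$ is a chain and $\tau(C)\supset[a,b]$, $a<b$, then $\tau|_C$ is injective and its inverse is an isocausal curve on $[a,b]$.
\end{lemma}

\begin{proof}
If $p\le q$, none of the functions $d(s^k,\cdot)$, $-d(\cdot,s^k)$ decreases from $p$ to $q$. If none of them increases, density and (iii) give $p=q$. This proves the first claim.

As $\le$ is closed, $\overline C$ is a compact chain. The continuous function $\tau$ is strictly increasing on it. Hence it is a homeomorphism of $\overline C$ onto its image, with strictly increasing inverse.
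\end{proof}

\subsection{Stability of the (pre)length property}

\begin{definition}
An isocausal curve $\sigma$ is {\em maximal} if
\begin{equation}\label{max}
d(\sigma(r),\sigma(s))+d(\sigma(s),\sigma(t))=d(\sigma(r),\sigma(t))\qquad\text{for }r<s<t.
\end{equation}
A bounded Lorentzian metric space is a {\em prelength space} if, whenever $x\ll y$, some isocausal curve runs from $x$ to $y$. It is a {\em length space} if the curve can always be chosen maximal.
\end{definition}

\begin{theorem}\label{length}
Let $X_n\to X$ be bounded Lorentzian metric spaces, with $i^0\in X$. If the $X_n$ are prelength spaces, so is $X$. If they are length spaces, so is $X$.
\end{theorem}

\begin{proof}
Let $x\ll y$ in $X$, with lifts $\bm x,\bm y$. For most $n$ we have $x_n\ll y_n$, so there is an isocausal curve $\sigma_n\colon[0,1]\to X_n$ from $x_n$ to $y_n$. In the length case we take it maximal. Set
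\[
\sigma(\bm u):=\pi\big((\sigma_n(u_n))_n\big),\qquad C:=\{\sigma(\bm u):\ \bm u\in[0,1]^{\mathbb N}\}.
\]
If $u_n\le v_n$ for most $n$, then $\sigma(\bm u)\le\sigma(\bm v)$. Indeed, any $p\in X$ has a lift $\bm p$, and the two inequalities expressing $\sigma_n(u_n)\le\sigma_n(v_n)$ at $p_n$ pass to the limit by \eqref{transfer}. One of the alternatives $u_n\le v_n$, $v_n\le u_n$ holds for most $n$, so $C$ is a chain. It contains $x=\sigma(\bm 0)<\sigma(\bm 1)=y$.

Lift each $s^k$ to $(s^k_n)_n$, and define the continuous function $\tau_n$ on $X_n$ by \eqref{tau}, with $d_n,s^k_n$ in place of $d,s^k$. The tails of these series are small uniformly in $n$, so \eqref{transfer} gives
\[
\tau(\pi(\bm z))=\ulim\tau_n(z_n)\qquad\text{for all }\bm z\in P.
\]
If $\tau(x)<t<\tau(y)$, then $\tau_n(x_n)<t<\tau_n(y_n)$ for most $n$. The intermediate value theorem provides $u_n$ with $\tau_n(\sigma_n(u_n))=t$, whence $\tau(\sigma(\bm u))=t$. Thus $\tau(C)\supset[\tau(x),\tau(y)]$, and Lemma \ref{chain} gives an isocausal curve in $C$ from $x$ to $y$.

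Finally, let $\sigma(\bm u),\sigma(\bm v),\sigma(\bm w)$ be points of this curve with strictly increasing values of $\tau$. Then $u_n<v_n<w_n$ for most $n$, since otherwise $\sigma(\bm v)\le\sigma(\bm u)$ or $\sigma(\bm w)\le\sigma(\bm v)$. In the length case \eqref{max} holds for $\sigma_n$ at $u_n,v_n,w_n$. By \eqref{transfer} it holds for the three given points, so the curve is maximal.
\end{proof}

\section{Curvature}

A {\em timelike triangle} is a triple $x\ll y\ll z$. Its side lengths form the vector $\ell=(d(x,y),d(y,z),d(x,z))$. Let $\Delta$ be the perimeter of a fixed affine triangle, whose sides are parametrized by $[0,1]$ and matched with $xy$, $yz$, $xz$. If $\delta\in\Delta$ has parameter $\lambda$ on the side matched with $uv$, a point $p$ {\em corresponds} to $\delta$ when
\begin{equation}\label{side}
d(u,p)=\lambda\, d(u,v),\qquad d(p,v)=(1-\lambda)\,d(u,v).
\end{equation}
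Let $O\subset\mathbb R^3$ be open, and let $F$ assign a closed set $F(\ell)\subset\Delta^2\times\mathbb R$ to each $\ell\in O$. We require $F$ to be upper semi-continuous: any open set containing $F(\ell)$ also contains $F(\ell')$ for all $\ell'$ near $\ell$.

\begin{definition}
The sectional curvature is {\em $(O,F)$-bounded} if, given a timelike triangle with $\ell\in O$ and $\delta_1,\delta_2\in\Delta$, there are points $p,q$ corresponding to $\delta_1,\delta_2$ with $(\delta_1,\delta_2,d(p,q))\in F(\ell)$.
\end{definition}

The upper and lower curvature bounds of \cite{MS} are defined by particular choices of $(O,F)$.

\begin{theorem}\label{curv}
Let $X_n\to X$ be bounded Lorentzian length spaces. If the sectional curvature of every $X_n$ is $(O,F)$-bounded, so is that of $X$.
\end{theorem}

\begin{proof}
Fix $\delta_1,\delta_2$ and a timelike triangle in $X$ with $\ell\in O$, and lift its vertices. For most $n$ we get a timelike triangle in $X_n$ with side lengths $\ell_n\in O$, where $\ulim\ell_n=\ell$. Choose $p_n,q_n$ as in the definition, and set $p=\pi(\bm p)$, $q=\pi(\bm q)$. The equations \eqref{side} pass to the limit (if $\delta_i$ is a vertex, the same side is used for most $n$). They show that $p,q\ne i^0$, so $p,q$ are points of $X$ corresponding to $\delta_1,\delta_2$.

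Suppose that $(\delta_1,\delta_2,d(p,q))\notin F(\ell)$. Some closed neighborhood $V$ of this point misses $F(\ell)$, hence misses $F(\ell_n)$ for most $n$. But $(\delta_1,\delta_2,d_n(p_n,q_n))\in V\cap F(\ell_n)$ for most $n$, a contradiction.
\end{proof}

\section{Compactness}

An {\em $\epsilon$-net} is a subset such that the closed $\gamma$-balls of radius $\epsilon$ around its points cover the space.

\begin{definition}
Fix $D>0$ and positive sequences $\alpha_k\searrow0$, $\beta_k\nearrow\infty$. The {\em uniformly totally bounded family} $\mathfrak X=\mathfrak X(D,\alpha,\beta)$ consists of the bounded Lorentzian metric spaces which contain $i^0$, have diameter at most $D$, and have, for each $k$, an $\alpha_k$-net of at most $\beta_k$ points.
\end{definition}

\begin{theorem}\label{compact}
The isometry classes of $\mathfrak X$ form a compact metric space under $d_{GH}$.
\end{theorem}

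\begin{proof}
By Theorem \ref{metric} it suffices to show that any sequence $X_n\in\mathfrak X$ has a subsequence converging in $\mathfrak X$. Let $(X,d)$ be the distance quotient of the space $(P,d_\omega)$ in \eqref{prod}, and let $[\bm x]$ denote the class of $\bm x$. Then $X$ satisfies (iii), we have $d\le D$, and $[(i^0_n)]$ is a spacelike boundary. Property (i) also holds, as its hypotheses hold in $X_n$ for most $n$ whenever they hold in $X$. Moreover,
\begin{equation}\label{gamma}
\gamma([\bm x],[\bm y])=\ulim\gamma_n(x_n,y_n).
\end{equation}
Here ``$\le$'' is the limit of \eqref{lip}. For ``$\ge$'', test against $[\bm z]$, where $z_n$ realizes the supremum defining $\gamma_n(x_n,y_n)$ up to $1/n$.

{\em Nets:} Fix $k$ and list an $\alpha_k$-net of $X_n$ as $p^1_n,\dots,p^m_n$, where $m=\lfloor\beta_k\rfloor$ and repetitions are allowed. For any $\bm x\in P$, one of the $m$ alternatives $\gamma_n(x_n,p^i_n)\le\alpha_k$ holds for most $n$. By \eqref{gamma}, the points $[\bm p^1],\dots,[\bm p^m]$ form an $\alpha_k$-net of $X$.

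{\em Completeness:} It suffices to consider sequences with $\gamma([\bm x^j],[\bm x^{j+1}])<2^{-j}$. For each $j$ we have $\gamma_n(x^j_n,x^{j+1}_n)<2^{-j}$ for most $n$. Successively for $j=1,2,\dots$, replace $x^{j+1}_n$ with $x^j_n$ at those $n$ where this fails. The classes do not change, and the inequality now holds for all $j,n$. As $X_n$ is compact, $(x^j_n)_j$ has a limit $x_n$, with $\gamma_n(x^j_n,x_n)\le2^{1-j}$. By \eqref{gamma}, $[\bm x^j]\to[\bm x]$.

Thus $(X,\gamma)$ is complete and totally bounded, hence compact. By \eqref{lip} its topology satisfies (ii), so $X\in\mathfrak X$.

{\em Convergence:} With $k$ and the nets as above, relate $x\in X_n$ to $y\in X$ if $\gamma_n(x,p^i_n)\le\alpha_k$ and $\gamma(y,[\bm p^i])\le\alpha_k$ for some common $i$. This is a correspondence, and \eqref{lip} gives
\[
d_{GH}(X_n,X)\le4\alpha_k+\max_{i,j\le m}|d_n(p^i_n,p^j_n)-d_\omega(\bm p^i,\bm p^j)|.
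\]
The last term has $\omega$-limit zero. As $k$ is arbitrary, $\ulim d_{GH}(X_n,X)=0$, so a subsequence converges to $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S.~Alexander, V.~Kapovitch and A.~Petrunin, {\em Alexandrov geometry: foundations}, arXiv:1903.08539.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, {\em Metric spaces of non-positive curvature}, Springer, Berlin, 1999, Chapter I.5.

\bibitem{BMS} A.~Bykov, E.~Minguzzi and S.~Suhr, Lorentzian metric spaces and GH-convergence: the unbounded case, arXiv:2412.04311.

\bibitem{CM} S.~Chowdhury and F.~M\'emoli, Distances and isomorphism between networks: stability and convergence of network invariants, arXiv:1708.04727.

\bibitem{DW} L.~van den Dries and A.~J. Wilkie, Gromov's theorem on groups of polynomial growth and elementary logic, {\em J. Algebra} 89 (1984), 349--374.

\bibitem{martin} K.~Martin, Compactness of the space of causal curves, arXiv:gr-qc/0408068.

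\bibitem{survey} E.~Minguzzi, Results on Lorentzian metric spaces, arXiv:2510.24423.

\bibitem{MS} E.~Minguzzi and S.~Suhr, Lorentzian metric spaces and their Gromov-Hausdorff convergence, arXiv:2209.14384.

\bibitem{muller} O.~M\"uller, Gromov-Hausdorff metrics and dimensions of Lorentzian length spaces, arXiv:2209.12736.

\bibitem{noldus} J.~Noldus, A Lorentzian Gromov-Hausdorff notion of distance, {\em Class. Quantum Grav.} 21 (2004), 839--850.

\bibitem{PS} E.~Pasqualetto and T.~Schultz, Ultralimits of pointed metric measure spaces, arXiv:2102.11365.

\bibitem{SW} R.~D. Sorkin and E.~Woolgar, A causal order for spacetimes with $C^0$ Lorentzian metrics: proof of compactness of the space of causal curves, {\em Class. Quantum Grav.} 13 (1996), 1971--1993.

\end{thebibliography}

\end{document}
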